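# A Simple Proof of the Tight Fréchet Bounds for λ-low-density Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A curve is $\lambda$-low-density if no ball meets more than $\lambda$ edges that are at least as long as its radius. Conradi, van der Hoog, Uldahl and Rotenberg recently showed that the Fréchet distance between two such curves with $n$ vertices in $\mathbb R^d$, $d\ge4$, can be $(1+\varepsilon)$-approximated under the $\ell_1$ or $\ell_\infty$ norm in time $\widetilde O(\lambda^{2/d}n^{2-2/d}/\varepsilon^{2-4/d})$. They also showed that a polynomially faster algorithm would refute the Orthogonal Vectors Hypothesis.

We give a shorter and more elementary proof of both bounds. The upper bound needs one charging argument and a direct description of monotone paths in threshold matrices. It treats the continuous and discrete distances together and applies to every polyhedral norm. The lower bound needs a path through a box and one shear.

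## 1 Introduction

The Fréchet distance compares two curves while respecting the order of their points. Two walkers traverse the curves without moving backwards, and try to keep their largest separation small.

**Computing the Fréchet distance.** For curves with $n$ vertices, the continuous distance [1] and the discrete distance [11] can be computed in $\widetilde O(n^2)$ time. Bringmann [2] gave the first conditional quadratic lower bound. Buchin, Ophelders and Speckmann [5] extended it to curves on a line and to approximation factors below $3$.

**Realistic curve classes.** Driemel, Har-Peled and Wenk [10] gave a $(1+\varepsilon)$-approximation in $\widetilde O(n^{2-2/d}/\varepsilon^2)$ time for curves of constant density. Deryckere et al. [9] extended their approach to map matching. Conradi, van der Hoog, Uldahl and Rotenberg [8] found the right dependence on $n$, $\lambda$ and $\varepsilon$ for the $\ell_1$ and $\ell_\infty$ norms. Theirs is the only proof of this result that we know.

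**Problem statement.** The upper bound in [8] combines a quadtree bound on curve length, a count of subcurves per grid cell, and Hölder's inequality over pairs of cells. It imports a reachability algorithm for separated one-dimensional curves [3, 12] and runs it inside simultaneous binary searches. The lower bound builds long paths in diagonal bands of the grid by induction on the dimension. We ask: *how much of this machinery is needed?*

**Contribution.** We replace each of these steps by a short direct argument. Table 1 lists the resulting bounds.

(1) *Lower bound.* We spread a hard one-dimensional instance over an axis-parallel box and shear the box. One choice of parameters covers every $\varepsilon$.

(2) *Propagating reachability.* We encode either Fréchet distance by a matrix of free and blocked cells. Where only one facet of the unit ball matters, a cell $(i,j)$ is free exactly when $\alpha_i\le\beta_j$, for suitable numbers $\alpha_i$ and $\beta_j$. Reachability in such a block reduces to range minima and maxima (Lemma 12).

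(3) *Counting.* Suppose that $K$ balls of radius $r$ cover a set $X$. Charging each pair of edges to the shorter one shows that only $O((\lambda K)^{2/d}n^{2-2/d})$ relevant pairs of length-$r$ subcurves have their offset in $X$ (Lemma 13). The set where two facets matter has $K=O(r^{2-d})$, which explains the exponent $2-4/d$.

| Norm | Dimension | Running time | Ref. |
|---|---|---|---|
| $\ell_1$, $\ell_\infty$, any polyhedral | $d\ge4$ | $\widetilde O(M/\varepsilon^{2-4/d})$ | Thm. 15 |
| $\ell_1$, $\ell_\infty$ | $d\ge3$ | not $O(\min\{n^2,M/\varepsilon^{2-4/d}\}^{1-\delta})$ | Thm. 6 |
| any | $d\ge2$ | $\widetilde O(M/\varepsilon^{2-2/d})$ | Cor. 16 |
| any | $d\ge3$ | not $O(M^{1-\delta})$, even for $\varepsilon=1$ | Cor. 16 |

*Table 1. Here $M=\lambda^{2/d}n^{2-2/d}$, and the lower bounds assume the Orthogonal Vectors Hypothesis. The first two rows are the main result of [8], in the dimensions for which it is proved there. In the third row, [8] has $\varepsilon^2$ in the denominator.*

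**What we take from earlier work.** From [8] we keep the arclength bins, their recursive subdivision, and the insight that difficult pairs lie near a set of codimension two. The idea of spreading the instance of [5] along a path in the other coordinates is also theirs. Charging to the shorter object is a standard device for realistic inputs; see, e.g., [10].

Lemma 12 is a discrete form of a result of Bringmann and Künnemann [3] and van der Horst et al. [12], for which we give a different proof. We recall the obstacles used in that proof (a blocked row, a blocked column, or an L-shape around an endpoint) from programming-contest folklore, and do not claim them as new. The two substantial results that we use without proof, Theorems 1 and 2, concern arbitrary curves.

## 2 Preliminaries

The dimension $d\ge2$ and the norm are fixed, and hidden constants may depend on them. The notation $\widetilde O$ hides factors polylogarithmic in $n$ and $1/\varepsilon$. We use a real RAM with rounding. Throughout, $P$ and $Q$ are polygonal curves with at most $n$ vertices each, $\lambda\le n$ is a positive integer, and $0<\varepsilon\le1$. We put
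$$M:=\lambda^{2/d}n^{2-2/d},\qquad\text{so that }\lambda n\le M\le n^2 .$$

**Fréchet distance.** A *traversal* moves one point along each curve, continuously and monotonically, from start to end. Its *width* is the largest distance between the two points, and $\operatorname{FD}(P,Q)$ is the least width of a traversal. For the *discrete* distance, one or both points jump to their next vertex in each step. The discrete distance is at least $\operatorname{FD}(P,Q)$ and exceeds it by at most the longest edge length [11]. A $(1+\varepsilon)$-approximation is a number between the distance and $1+\varepsilon$ times the distance.

**Theorem 1** ([4] discrete, [7] continuous)**.** *For any two curves with at most $n$ vertices, an $O(n)$-approximation of the discrete or continuous Fréchet distance can be computed in $O(n\log n)$ time.*

This is stated for the Euclidean norm, and so holds for every fixed norm.

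**Low density.** A ball of radius $R\ge t$ is covered by $O((R/t)^d)$ balls of radius $t$. Hence, for a $\lambda$-low-density curve,
$$\text{a ball of radius }R\ge t\text{ meets }O(\lambda (R/t)^d)\text{ edges of length at least }t.\tag{1}$$

**Polyhedral norms.** A norm is *polyhedral* if $\|x\|=\max_{f\in F}f(x)$, where $F$ is a finite set of linear functions, one for each facet of the unit ball. No member of $F$ is a positive multiple of another. Both $\ell_1$ and $\ell_\infty$ are polyhedral.

**Lower bounds and OVH.** The Orthogonal Vectors problem asks whether two given sets of $n$ vectors in $\{0,1\}^b$ contain an orthogonal pair, one vector from each set.

**Hypothesis** (OVH [13])**.** *For every $\delta>0$ there is a $c$ such that this problem has no $O(n^{2-\delta})$-time algorithm for $b=\lceil c\log n\rceil$.*

The recently announced refutations of the Strong Exponential Time Hypothesis leave OVH open; see [6].

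**Theorem 2** ([5])**.** *Given two sets of at most $g$ nonzero vectors in $\{0,1\}^b$, one can construct in $O(gb)$ time two curves $A,A'$ in $\mathbb R$ with $O(gb)$ edges, whose vertices are integers of absolute value $O(1)$. They satisfy $\operatorname{FD}(A,A')\le1$ if there is an orthogonal pair, and $\operatorname{FD}(A,A')\ge3$ otherwise.*

## 3 Lower bound for λ-low-density curves

Let $d\ge3$. As in [8], a *$\lambda$-path* is a walk in the unit grid $\mathbb Z^d$ that uses each grid edge at most $\lambda$ times. A ball of radius at most $1$ meets $O(1)$ grid edges, so a $\lambda$-path is $O(\lambda)$-low-density. We prove hardness already for $\lambda$-paths.

### 3.1 Constructing the paths

Write points as $(z,y,x)\in\mathbb R^{d-2}\times\mathbb R\times\mathbb R$. For integers $1\le w\le a$, consider the box $B=[1,a]^{d-2}\times[1,w]$. Fix a *snake*: a grid path that visits each of the $wa^{d-2}$ integer points of $B$ once, row by row.

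**Definition 3.** Let $A$ be a curve in $\mathbb R$ with integer vertices and at most $\lambda wa^{d-2}$ edges. In the *lift* of $A$, the coordinate $x$ follows $A$ in unit steps. The pair $(z,y)$ starts at the first point of the snake, and takes one step along the snake between consecutive groups of $\lambda$ edges of $A$.

The lift is a $\lambda$-path in $B\times\mathbb R$. We now shear this region so that distances no longer depend on $z$.

**Lemma 4.** *For each of $\ell_1$ and $\ell_\infty$ there are a constant $c_0$, an integer vector $\tau$, and a map $\varphi(z,y,x)=(z,y-\sigma,x)$, where $\sigma$ is a sum of distinct coordinates other than $y$, with the following property. For all $p=(z,y,x)$ and $p'=(z',y',x')$ in $B\times\mathbb R$,*
$$\|\varphi(p)+\tau-\varphi(p')\|=c_0a+|x-x'|\pm w .$$

*Proof.* For $\ell_1$, take $\sigma=z_1+\dots+z_{d-2}$ and $\tau=(a,\dots,a,da,0)$. The first $d-1$ coordinates of the difference are positive, and they sum to $(2d-2)a+y-y'$. The last is $x-x'$.

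For $\ell_\infty$, take $\sigma=x$ and $\tau=(0,\dots,0,2a,2a)$. The last two coordinates of the difference are $2a-(x-x')+(y-y')$ and $2a+(x-x')$. The larger of their absolute values is $2a+|x-x'|\pm w$. This is at least $a$, so it dominates the other coordinates. ∎

**Lemma 5.** *If $W$ is a $\lambda$-path with $m$ edges, then $2\varphi(W)$ is within Fréchet distance $O(1)$ of a $\lambda$-path with at most $4m$ edges.*

*Proof.* The map $2\varphi$ sends grid points to points with only even coordinates. It sends the step $e_i$ to either $2e_i$ or $2e_i-2e_{d-1}$. Draw the former as two steps $e_i$, and the latter as the four steps $e_i,-e_{d-1},-e_{d-1},e_i$.

Each drawn step determines the grid edge that it came from. A first or last step does so by its all-even endpoint and its direction. A middle step does so by its endpoint with two odd coordinates, which is the midpoint of the image of that edge. Thus different grid edges receive edge-disjoint drawings. ∎

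### 3.2 Lower bound for (1+ε)-approximation algorithms

**Theorem 6.** *Fix $d\ge3$ and the $\ell_1$ or $\ell_\infty$ norm. Let $\lambda$ and $\varepsilon$ be efficiently computable functions of $n$, and let $T=\min\{n^2,M/\varepsilon^{2-4/d}\}$. Unless OVH fails, there is no $\delta>0$ for which the continuous or discrete Fréchet distance between $\lambda$-paths with at most $n$ vertices can be $(1+\varepsilon)$-approximated in time $O(T^{1-\delta})$.*

*Proof.* Put $\theta=(n\varepsilon^{d-2}/\lambda)^{1/d}$, $w=\lceil\theta\rceil$ and $a=\lceil w/\varepsilon\rceil$. Since $M/\varepsilon^{2-4/d}=(n/\theta)^2$, we have $T=\Theta((n/w)^2)$. Moreover,
$$w\le2n^{1/3},\qquad \varepsilon a\le2w,\qquad \lambda wa^{d-2}\ge\lambda w^{d-1}/\varepsilon^{d-2}\ge n/w .$$

Let $A,A'$ be curves from Theorem 2 with at most $N\le n/w$ edges each, and let $C$ be a large integer constant. Scale both curves by $Cw$, lift them, apply Lemma 5, and translate the first by $2\tau$. In $O(Nw)$ time this gives two $\lambda$-paths with $O(Nw)$ vertices.

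Every traversal of the lifts projects to a traversal of the scaled curves. Conversely, every traversal of the scaled curves lifts, by pausing one curve while the other steps along the snake. By Lemmas 4 and 5, the continuous distance between the two paths is therefore
$$2c_0a+2Cw\cdot\operatorname{FD}(A,A')\pm c_1w,$$
where $c_1$ does not depend on $C$. The same holds for the discrete distance, as the edges have length $1$.

If there is an orthogonal pair, a $(1+\varepsilon)$-approximation is thus at most $2c_0a+(4c_0+4C+2c_1)w$. Otherwise it is at least $2c_0a+(6C-c_1)w$. For large $C$ it distinguishes the two cases.

Now take an instance with $n$ vectors per set and $b=O(\log n)$. We may assume that no vector is zero. Split each set into $O(wb)$ groups of $\Theta(n/(wb))$ vectors, small enough that any two groups yield paths with at most $n$ vertices. Running an $O(T^{1-\delta})$-time algorithm on all pairs of groups takes time
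$$\widetilde O\big(w^2\,(n+(n/w)^{2-2\delta})\big)=\widetilde O\big(n^{5/3}+n^{2-4\delta/3}\big),$$
which contradicts OVH. ∎

## 4 A matching upper bound

Let the norm be polyhedral, and let $P$ and $Q$ be $\lambda$-low-density. We first build a *decider*. Given $\Delta>0$, it must accept if the distance is at most $\Delta$, and reject if the distance exceeds $(1+\varepsilon)\Delta$. Scale so that $\Delta=1$. Let $\mu$ be the power of two in $(\varepsilon/8,\varepsilon/4]$, and put $D=1+2\mu$.

### 4.1 Bins, atoms and blocks

**Definition 7.** Parametrise each curve by arclength. For $r\in\{\mu,2\mu,4\mu,\dots,1\}$, the intervals $[kr,(k+1)r)$ cut the curve into *$r$-bins*, of which the last may be shorter. A bin is *occupied* if it contains a vertex. The *atom* of an occupied $\mu$-bin is its first vertex. The atom of an unoccupied $\mu$-bin is the closed segment that it spans.

For the discrete distance we discard all unoccupied bins. This is the only difference between the two variants.

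The atoms $p_1,p_2,\dots$ of $P$ index the columns of a matrix from left to right. The atoms $q_1,q_2,\dots$ of $Q$ index its rows from bottom to top. Cell $(i,j)$ is *free* if some point of $p_i$ is within distance $D$ of some point of $q_j$, and *blocked* otherwise. A *path* is a sequence of free cells in which each step goes right, up, or diagonally up and right. A cell is *reachable* if a path leads to it from $(1,1)$. The matrix can be huge, and we never write it down.

**Lemma 8.** *If the Fréchet distance is at most $1$, then the last cell is reachable. If the last cell is reachable, then the distance is at most $1+\varepsilon$.*

*Proof.* Record the successive pairs of $\mu$-bins visited by a traversal of width at most $1$. Every point is within $\mu$ of the atom of its bin, so these pairs form a path.

Conversely, any two points in the closed bins of a free cell are within distance $D+2\mu\le1+\varepsilon$. Follow a path step by step. Move each curve that advances to the end of its current bin, and then into its next bin, simultaneously if both advance. In the last cell, move both to their ends. This traversal has width at most $1+\varepsilon$. ∎

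A *block* is the product of a range of columns and a range of rows. Its *frame* consists of the outside cells from which one step leads into it. To *solve* a block is to report the reachable cells in its top row and right column, given the reachable cells of its frame. We store such sets as sorted lists of maximal intervals.

The *start cells* of a block are its free cells that are one step from a reachable frame cell, or are equal to $(1,1)$. A cell of the block is reachable exactly when a path inside the block leads to it from a start cell.

### 4.2 Solving two kinds of blocks

Call a range of atoms *straight* if it is a single atom, or if all its bins are unoccupied. In the second case it lies on one edge. The following is the convexity argument of Alt and Godau [1].

**Lemma 9.** *A block with two straight ranges can be solved in $O(1)$ time. If one range is straight and the other has $m$ atoms, it can be solved in $O(m)$ time.*

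*Proof.* A straight range is traced by an affine map, constant in the case of a vertex, that sends consecutive closed unit intervals to its atoms. If both ranges are straight, the cells thus become closed unit squares. The parameter pairs at distance at most $D$ form a convex set, and a cell is free exactly when its square meets this set.

Let $s$ and $t$ be free cells, with $t$ weakly above and to the right of $s$. Join a point of the convex set in $s$ to one in $t$ by a segment. The squares that this segment meets are free and contain a path from $s$ to $t$. So a cell is reachable exactly when it is free and lies weakly above and to the right of a start cell.

Along a straight range, the free cells of any row or column form an interval, which we find by a linear program of constant size. The reachable cells form a suffix of that interval. Hence the input, the start cells and the output each consist of $O(1)$ intervals, and $O(1)$ time suffices.

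For the second claim, cut the other range into single atoms and solve the $m$ blocks in order. ∎

A *threshold block* comes with numbers $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_m$ such that its cell $(i,j)$ is free exactly when $\alpha_i\le\beta_j$. In any rectangle of the block, call a row with the largest $\beta_j$ and a column with the smallest $\alpha_i$ *best*. Taking extrema over the rectangle, we have
$$\begin{aligned}\text{every column has a free cell}&\iff\text{the best row is entirely free}\iff\max\alpha\le\max\beta,\\ \text{every row has a free cell}&\iff\text{the best column is entirely free}\iff\min\alpha\le\min\beta.\end{aligned}\tag{2}$$

An *entrance* is a cell in the first row or column of the block, and an *exit* is a cell in the last row or column. An entrance is *live* if a path leads from it to some exit. An exit is *live* if a path leads to it from some entrance. Note that a path from $s$ to an exit must meet the top row or right column of every rectangle in the block with lower left corner $s$.

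**Lemma 10.** *Let $s$ be a live entrance, and let $t$ be a live exit weakly above and to the right of $s$. A path leads from $s$ to $t$ if and only if the rectangle that they span has an entirely free row and an entirely free column.*

*Proof.* A path from $s$ to $t$ meets every row and column of the rectangle, so (2) applies.

Conversely, let a free row and a free column cross in the cell $c$. A path from $s$ to an exit meets the top row or right column of the rectangle spanned by $s$ and $c$. From there it can continue straight to $c$. Symmetrically, a path leads from $c$ to $t$. ∎

A *trap* for $s$ is a rectangle in the block with lower left corner $s$ whose top row and right column are entirely blocked.

**Lemma 11.** *An entrance is live if and only if it has no trap.*

*Proof.* An entrance with a trap is not live, and a blocked entrance is its own trap. So let $s=(i,j)$ be free and not live. Let $i'<k$ and $j'<m$ be the largest column and the largest row reached from $s$.

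The reached cells meet every row and column of $[i,i']\times[j,j']$. By (2), its best row $j^*$ and its best column $i^*$ are entirely free. Row $j^*$ contains a reached cell, so $(i',j^*)$ is reached, and $(i'+1,j^*)$ must be blocked. Likewise $(i^*,j'+1)$ is blocked. Therefore
$$\alpha_{i'+1}>\beta_{j^*}\ge\alpha_{i^*}>\beta_{j'+1}.$$
As $i^*$ and $j^*$ are best, $[i,i'+1]\times[j,j'+1]$ is a trap. ∎

**Lemma 12.** *A $k\times m$ threshold block can be solved in $O((k+m)\log(k+m))$ time.*

*Proof.* Build tables for constant-time range minima and maxima of $\alpha$ and $\beta$. Transposing the block or rotating it by $180^\circ$ gives another threshold block, and we use both symmetries.

First we find the live entrances. For each row $j'$ whose first cell is blocked, let $[1,i']$ be its maximal blocked prefix. An entrance $(1,j)$ with $j\le j'$ has a trap with top row $j'$ exactly when
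$$\max(\beta_j,\dots,\beta_{j'})<\max(\alpha_1,\dots,\alpha_{i'}).$$
These $j$ form an interval. By Lemma 11, the live entrances of the first column are those outside all such intervals. The symmetries give the other live entrances and the live exits.

Next, take each live start cell $(i,j)$. By Lemma 10 and (2), it reaches a live exit $(k,j')$ with $j'\ge j$ exactly when
$$\max(\alpha_i,\dots,\alpha_k)\le\max(\beta_j,\dots,\beta_{j'})\quad\text{and}\quad\min(\alpha_i,\dots,\alpha_k)\le\min(\beta_j,\dots,\beta_{j'}).$$
The first condition holds from some $j'$ on, and the second up to some $j'$. This gives an interval of the right column, and by symmetry one of the top row. We report the live exits in the union of these intervals.

There are $O(k+m)$ intervals in all. Each costs $O(1)$ binary searches, and their unions are found by sorting. ∎

### 4.3 Algorithm

Cut each curve into at most $2n$ *pieces*: the occupied $1$-bins, and the maximal runs of unoccupied $1$-bins, which we call *long*. Every pair of pieces defines a block.

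We solve these blocks in lexicographic order, using a priority queue that initially holds the first block. Whenever a block reports a reachable cell, we enqueue its right, upper and diagonal neighbours. Blocks that are never enqueued contain no reachable cell. We accept if the last cell is reported reachable. By Lemma 8, this is a correct decider.

A block with a long piece is solved by Lemma 9. Any other block is the product of two $r$-bins, with $r=1$, and we solve it recursively. Let $x$ be the *offset* of the two bins: the first point of the bin of $P$ minus the first point of the bin of $Q$. For all points $p$ and $q$ of the two bins, $\|(p-q)-x\|\le2r$. Call $f\in F$ *active* if $f(x)>D-2r$. We use the first case that applies.

1. If one of the two ranges is straight, apply Lemma 9. This includes the case $r=\mu$.
2. If $\|x\|>D+2r$, every cell is blocked.
3. If at most one function is active, call it $f$, choosing any $f\in F$ if none is. Every other function is at most $D$ on all differences $p-q$. So this is a threshold block with $\alpha_i=\min f(p_i)$ and $\beta_j=D+\max f(q_j)$, and we apply Lemma 12.
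4. Otherwise, split both bins into $r/2$-bins. Solve the at most four nonempty sub-blocks in lexicographic order.

An $r$-bin has at most $r/\mu$ atoms. So a call takes $\widetilde O(r/\mu)$ time, not counting its recursive calls.

### 4.4 Analysis of the algorithm

**Lemma 13.** *Let $X\subset\mathbb R^d$ be covered by $K\ge1$ balls of radius $r$. The number of pairs of occupied $r$-bins, one from each curve, whose offset lies in $X$ is $O(K^{2/d}M)$.*

*Proof.* Scale so that $r=1$. At most $2n$ pairs involve the last bin of a curve, and we ignore these. All other bins have length $1$. Cut the occupied ones at their vertices into *fragments*. Every fragment contains an endpoint of its edge, so an edge gives at most two fragments.

Call two fragments $e,e'$ *partners* if their bins form one of the pairs being counted. The fragment lengths in each bin sum to $1$, so the number of pairs is
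$$\sum_{\text{partners }e,e'}|e|\,|e'| .$$
Charge each term to the shorter of its two fragments.

Fix $e$, and let $t_1\ge\dots\ge t_m\ge|e|$ be the lengths of the partners that charge it, where $m\le2n$. These partners lie in $K$ balls of radius $2$. The first $k$ of them come from at least $k/2$ edges of length at least $t_k$. So (1) gives $k=O(\lambda K/t_k^d)$, that is, $t_k=O((\lambda K/k)^{1/d})$. The charge to $e$ is therefore at most
$$t_m\sum_{k=1}^m t_k=O\big((\lambda K)^{2/d}\,m^{-1/d}\,m^{1-1/d}\big)=O\big((\lambda K)^{2/d}n^{1-2/d}\big).$$
Summing over the at most $4n$ fragments proves the lemma. ∎

**Lemma 14.** *The decider runs in time $\widetilde O(M/\varepsilon^{\gamma})$, where $\gamma=\max\{1,2-4/d\}$.*

*Proof.* Listing the pieces and the atoms of the occupied $1$-bins takes $O(n/\mu)$ time.

*Blocks of pieces.* Each enqueued block, except the first, is one of three neighbours of a block with a free cell. We show that $O(M)$ blocks have a free cell. If both pieces are $1$-bins, their offset has norm at most $D+2$, and Lemma 13 applies with $K=O(1)$.

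Otherwise, charge the block to its $1$-bin if it has one, and else to its shorter piece. Let $t$ be the larger of $1$ and the length of the charged piece. The other piece is long, has length at least $t$, and comes within distance $t+D\le3t$ of the first point of the charged piece. Distinct long pieces lie on distinct edges, so by (1) each piece is charged $O(\lambda)$ times. This gives $O(\lambda n)=O(M)$ blocks.

Apart from recursive calls, the blocks of pieces thus cost $\widetilde O(M/\mu)$ time.

*Recursive calls.* If case 4 occurs at scale $r$, then both bins are occupied, and their offset lies in
$$X_r=\{x:\ \|x\|\le D+2r\text{ and }f(x),g(x)>D-2r\text{ for two distinct }f,g\in F\}.$$
We claim that $O(r^{2-d})$ balls of radius $r$ cover $X_r$. The set is bounded, so this is clear for $r\ge1/2$. For $r<1/2$, the functions $f$ and $g$ are both positive at $x$, and hence linearly independent. Extend them to a system of $d$ linear coordinates. Two coordinates of $x$ are confined to $[D-2r,D+2r]$, and the other $d-2$ are bounded. There are $O(1)$ choices of $f$ and $g$, so the claim follows.

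By Lemma 13, case 4 occurs $O(M/r^{2-4/d})$ times at scale $r$. Each occurrence makes at most four calls, of cost $\widetilde O(r/\mu)$ each. Since $\mu\le r\le1$, their total cost is
$$\widetilde O\Big(\frac{M}{r^{2-4/d}}\cdot\frac r\mu\Big)\le\widetilde O\Big(\frac M{r^{\gamma}}\cdot\Big(\frac r\mu\Big)^{\gamma}\Big)=\widetilde O\Big(\frac M{\mu^{\gamma}}\Big).$$
There are $O(\log(1/\mu))$ scales, and $\mu=\Theta(\varepsilon)$. ∎

**Theorem 15.** *Fix $d\ge4$ and a polyhedral norm, such as $\ell_1$ or $\ell_\infty$. The continuous or discrete Fréchet distance between two $\lambda$-low-density curves in $\mathbb R^d$ with at most $n$ vertices can be $(1+\varepsilon)$-approximated in time*
$$\widetilde O\Big(\frac{\lambda^{2/d}n^{2-2/d}}{\varepsilon^{2-4/d}}\Big).$$

*Proof.* Compute an $O(n)$-approximation $\Delta_0$ by Theorem 1, and return $0$ if $\Delta_0=0$. Put $\eta=\varepsilon/3$ and $\Delta_k=\Delta_0(1+\eta)^{-k}$. The decider with accuracy $\eta$ accepts $\Delta_0$ and rejects $\Delta_{k_0}$, for a known $k_0=O(\varepsilon^{-1}\log n)$.

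With $O(\log k_0)$ calls, binary search finds a $k$ such that $\Delta_k$ is accepted and $\Delta_{k+1}$ is rejected. The distance then lies in $(\Delta_{k+1},(1+\eta)^2\Delta_{k+1}]$. As $(1+\eta)^2\le1+\varepsilon$, we return the upper endpoint. Lemma 14 gives the running time. ∎

## 5 Other norms

For a general norm, we assume that the points of one segment within a given distance of another segment can be found in constant time.

**Corollary 16.** *For any such norm and any $d\ge2$, the approximation of Theorem 15 can be computed in time $\widetilde O(M/\varepsilon^{2-2/d})$. For $d\ge3$ and any norm, a $2$-approximation for $\lambda$-paths in time $O(M^{1-\delta})$, with $\delta>0$, would refute OVH.*

*Proof.* Replace case 3 by the test $\|x\|\le D-2r$. If it holds, every cell is free, and Lemma 12 applies with $\alpha_i=\beta_j=0$. Case 4 now requires $\big|\|x\|-D\big|\le2r$, and $O(r^{1-d})$ balls of radius $r$ cover this shell. So the proof of Lemma 14 goes through with $2-2/d\ge1$ in place of both $2-4/d$ and $\gamma$.

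For the lower bound, take $\varepsilon=1$ in the proof of Theorem 6, so that $a=w$ and $T=M$. Use the lifts themselves, without shearing or translating. Their distance is $Cw\|e_d\|\operatorname{FD}(A,A')\pm O(w)$, so for large $C$ a $2$-approximation distinguishes the two cases. ∎

## 6 Conclusion

Theorems 6 and 15 recover the tight bounds of [8] for the $\ell_1$ and $\ell_\infty$ norms in every dimension $d\ge4$. For $d\in\{2,3\}$ our algorithm takes $\widetilde O(M/\varepsilon)$ time, which for $d=3$ is a factor $\varepsilon^{-1/3}$ above the lower bound. We have not revisited the results of [8] on simplification, curves of unequal size, map matching, or the finer dependence on $\varepsilon$ under the $\ell_2$ norm.
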